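\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MC}{MC}

\begin{document}
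\title{Kuga-Satake lifts of $\mathrm{SO}_5$-rigid motives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Background and motivation}
The primitive cohomology of a polarized K3 surface is an orthogonal Hodge structure, and one obtains the Kuga-Satake abelian variety by lifting this structure from $\mr{SO}$ to $\mr{GSpin}$. Patrikis has conjectured (\cite[\S 4.3]{variations}) that the geometric nature of the lift is no accident: the spin lift of any orthogonal motive should again be a motive. We will be concerned with the $\ell$-adic form of this prediction.

For a field $k$ of characteristic zero, let $\gal{k}$ be its absolute Galois group, and let $\mc{M}_{k,E}$ be Andr\'e's category of motives over $k$ with coefficients in $E$ (\cite{andre}). Fix an embedding $\Qb \into \Qlb$.
\begin{defn}\label{motivic}
A $\Qlb$-representation of $\gal{k}$ is \textit{motivic} if it is isomorphic to the realization of an object of $\mc{M}_{k,E}$ for some number field $E \subset \Qb$. When $k$ is a number field, a representation is \textit{geometric} if it is almost everywhere unramified, and de Rham above $\ell$.
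\end{defn}
Given a number field $F$ and a motivic $\rho \colon \gal{F} \to \mr{SO}_n(\Qlb)$, one asks for a geometric lift
\[
\xymatrix{
& \mr{GSpin}_n(\Qlb) \ar[d] \\
\gal{F} \ar@{-->}[ur]^{\tilde{\rho}} \ar[r]_-{\rho} & \mr{SO}_n(\Qlb)
}
\]
whose composite with the spin representation $r_{spin}$ becomes motivic over a finite extension of $F$. The main theorem of \cite{patrikis} (Theorem 3.2 there) answers this question when $n=5$ and $\rho$ is a fiber of an $\mr{SO}_5$-rigid local system on a punctured projective line; the motives of the sextic Dwork family are the basic examples. Our purpose is to give a simpler proof.

The original argument rests on the classification of $\mr{Sp}_4$-rigid local systems by Bogner and Reiter (\cite[\S 3]{br}), which is organized into twenty-four subcases. It then follows explicit families of affine varieties through their constructions, returning to the individual subcases in which a pull-back is used. A second approach to rigid $G$-local systems, for any reductive $G$, is due to F\ae rgeman (\cite{faergeman}). It passes through the tamely ramified geometric Langlands program, and it exhibits the local system as a direct summand in the cohomology of a family over a dense open set; here we need a motive with exactly the right realization at a prescribed point.

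We keep the basic idea of Bogner and Reiter, which is to convolve a symplectic local system into an orthogonal one and then use the exceptional isomorphisms of small rank. We do not use their theorem or their classification. Since convolution carries symplectic rigidity to orthogonal rigidity, we need only know the \textit{rank} of the result. One count (Lemma \ref{count}) shows that, if the local system is not already linearly rigid, this rank can be made at most 4, with two exceptions, each of which has a short direct treatment. On the motivic side we work with motives over the function field of the line. Tensor operations and double covers then cost nothing, and a single statement about $H^1$ (Proposition \ref{H1}) accounts both for convolution and for specialization. From Katz's book we take only the formal properties of the middle convolution.

Here is the simplest case of the result.
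\begin{thm}\label{sample}
Let $F$ be a number field containing $\sqrt{-1}$, let $U \subset \PP_F$ be the complement of finitely many rational points, and let $\mc{F}$ be an $\mr{SO}_5$-local system on $U$ that is geometrically irreducible, quasi-unipotent and $\mr{SO}_5$-cohomologically rigid. For every $t \in U(F)$, the representation $t^*\mc{F}$ has a geometric lift $\tilde{\rho}$ to $\mr{GSpin}_5$ such that $r_{spin} \circ \tilde{\rho}$ is motivic over a finite extension of $F$.
\end{thm}
The full statement, under the hypotheses of \cite{patrikis}, is Theorem \ref{main}. It contains one correction. The lift is asserted in \cite[Theorem 3.2]{patrikis} to exist over the base field, but is constructed there only over a finite extension. We determine exactly when it exists over the base field. The answer is a parity condition of the kind found in \cite[Proposition 5.5]{parities}, and Example \ref{hurwitz} shows that the condition can fail.

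\section{Rigid local systems and the middle convolution}\label{convolution}
Let $S \subset \PP(\Qb)$ be finite and non-empty, and let $U= \PP_{\Qb}-S$. A local system will mean a lisse $\Qlb$-sheaf, and $j$ will always denote the inclusion of a smooth curve in its compactification. The group $\pi_1(U)$ is free profinite, so its representations lift through any surjection of algebraic groups with finite kernel. For a local system $L$ on $U$ with local monodromies $(g_s)_{s \in S}$, put
\[
e(L)= -\chi(\PP, j_*L)= \sum_{s \in S} \rk(g_s-1)- 2\rk L.
\]
If $L$ is semi-simple and has no invariants, then $e(L)= \dim H^1(\PP, j_*L) \geq 0$; this is Scott's inequality (\cite{scott}). In particular, $e(\End L) \geq -2$ for irreducible $L$, and we call $L$ \textit{linearly rigid} when equality holds. Likewise, an irreducible symplectic (respectively, orthogonal) $L$ is cohomologically rigid for its own structure group if and only if $e(\Sym^2 L)=0$ (respectively, $e(\wedge^2 L)=0$).

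We use the middle convolution in the coordinate-free form of \cite{simpson}. A \textit{kernel} is a rank one local system $K$ of finite order on $U \times U- \Delta$ whose monodromy $\mu$ around the diagonal is not 1. Write $\alpha_s$ and $\beta_s$ for its monodromies around $x=s$ and $y=s$. These are arbitrary roots of unity subject to $\mu \prod \alpha_s= \mu \prod \beta_s=1$. The middle convolution $\MC_K(L)$ is the local system on $U$ with stalks
\[
\MC_K(L)_y= H^1\left(\PP, j_*(L \otimes K(\cdot, y))\right).
\]
In a coordinate with $\infty \notin S$, this is Katz's $\MC_{\mu}$, preceded and followed by a twist of finite order. The construction makes sense over any field of definition of $L$ and $K$, and it commutes with base change in $y$.
\begin{thm}[\S\S 2.8, 2.9, 3.3 and Chapter 6 of \cite{katz}]\label{katzfacts}
Let $L$ have rank $n$, and set $d_s= \rk(\alpha_s g_s-1)$. Then $L'= \MC_K(L)$ has rank $n'= \sum d_s-n$. Suppose that $L$ is irreducible and that $n'>0$, the latter being automatic if $n \geq 2$. Then:
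\begin{enumerate}
\item $L'$ is irreducible, and $\MC_{K'}(L') \cong L$ for the kernel $K'(x,y)= K(y,x)^{-1}$.
\item Let $g'_s$ be the monodromy of $L'$ at $s$, and put $g= \alpha_s g_s$ and $g'= \beta_s^{-1} g'_s$. The restriction of $g'$ to the image of $g'-1$ is conjugate to $\mu$ times the restriction of $g$ to the image of $g-1$.
\end{enumerate}
\end{thm}
By (2), convolution preserves quasi-unipotence. It also preserves rigidity, in two senses. The first is due to Katz; for dimension formulas of the second kind, due to Simpson, see the account in \cite[\S 2.2]{lennen}.
\begin{lemma}\label{rigidity}
Let $L$ be irreducible, with $n'>0$. Then $e(\End L')= e(\End L)$. If moreover $L$ is symplectic and $K$ has order 2, then $L'$ is orthogonal and $e(\wedge^2 L')= e(\Sym^2 L)$.
\end{lemma}
\proof
For an automorphism $g$ of a vector space, let $m_i(\lambda)$ be the number of its Jordan blocks of eigenvalue $\lambda$ and size at least $i$. Then
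\begin{align*}
z(g)&:= \dim \End^g= \sum_{\lambda, i} m_i(\lambda)^2, \\
o(g)&:= \dim (\Sym^2)^g- \dim (\wedge^2)^g= \sum_{\lambda= \pm 1} \sum_i (-1)^{i-1} m_i(\lambda).
\end{align*}
The last sum counts the blocks of odd size and eigenvalue $\pm 1$, and by additivity the formula need only be checked on one block. Restriction to the image of $g-1$ deletes $m_1(1)$ and lowers the index of the other $m_i(1)$ by one. For $g$ and $g'$ as in Theorem \ref{katzfacts}, we therefore have $z(g)-(n-d_s)^2= z(g')-(n'-d_s)^2$, that is,
\[
(n'^2-z(g'))-(n^2-z(g))= 2d_s(n'-n).
\]
Summing over $s$ and using $\sum d_s= n+n'$ gives the first claim.

In the second situation $L'$ is orthogonal by Poincar\'e duality. Since $\mu=-1$, all but the deleted terms cancel in $o(g)+o(g')$, which therefore equals $n+n'-2d_s$. It follows that the quantity
\[
e(\Sym^2 L)-e(\wedge^2 L)= \sum_s (n-o(g_s))-2n
\]
changes sign on passing from $L$ to $L'$, while $e(\Sym^2 L)+e(\wedge^2 L)= e(\End L)$ is unchanged.
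\endproof

We turn to motives. Call a local system on $U$ \textit{motivic} if the associated representation of $\gal{\Qb(x)}$ is motivic in the sense of Definition \ref{motivic}. Andr\'e's categories are semi-simple Tannakian, are graded by weight, contain the Artin motives, and satisfy Galois descent (\cite[Th\'eor\`eme 0.4, \S 2.5, \S 4.6]{andre}). Thus local systems with finite monodromy are motivic, and the property is preserved by tensor products, by $\Sym^2$ and $\wedge^2$, and by tensor induction from a double cover (descend $H \otimes \sigma^* H$ by exchanging the factors). We need just one further fact. For related results, see \cite{arapura}, \cite{dcm}, \cite{patrikisII} and, for Nori motives, \cite{im}.
\begin{prop}\label{H1}
Let $k$ be a countable field of characteristic zero, and let $N$ be the realization of a motive of weight $w$ over $k(x)$, viewed as a lisse sheaf on an open subset of $\PP_k$. Then $H^1(\PP_{\bar{k}}, j_*N)$ is the realization of a motive of weight $w+1$ over $k$.
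\end{prop}
\proof
For a smooth quasi-projective $Z/k$, let $P^n(Z)$ be the weight $n$ subspace of $H^n(Z_{\bar{k}})$. If $\overline{Z}$ is a smooth compactification with a simple normal crossings boundary, then $P^n(Z)$ is the quotient of $H^n(\overline{Z}_{\bar{k}})$ by the Gysin images of the boundary components (\cite[\S 3.2]{hodgeII}), and so we may regard it as a motive. Pull-backs, proper push-forwards and cup products are morphisms of these motives, as one sees by extending maps to suitable compactifications.

Up to direct sums and Tate twists, $N$ is the image of a motivated projector $p$ on $R= \mr{R}^w f_* \Qlb$, where $f \colon X \to B$ is smooth and projective of relative dimension $d$ over an affine open $B \subset \PP_k$. Shrink $B$ so that the varieties, polarizations and algebraic cycles defining $p$ spread out over it, and choose $b \in B(k)$. Then $p_b$ is a motivated class on $X_b \times X_b$.

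By the Leray spectral sequence, $H^1(B_{\bar{k}}, R)$ is the kernel of restriction from $H^{w+1}(X_{\bar{k}})$ to the fiber at $b$. Its subspace $H^1(\PP_{\bar{k}}, j_*R)$ is pure of weight $w+1$, with quotient of higher weights (\cite[1.8.1, 3.2.3]{weilII}). Hence $H^1(\PP_{\bar{k}}, j_*R)$ is the realization of the motive
\[
Q= \ker\left(P^{w+1}(X) \to P^{w+1}(X_b)\right).
\]
The class $p_b$ is invariant under monodromy, so by the theorem of the fixed part (\cite[4.1.1]{hodgeII}) it lies in the image of $P^{2d}(X \times_B X)(d)$. By semi-simplicity it has a motivated preimage $\tilde{p}$. This relative correspondence acts on $\mr{R}f_* \Qlb$, and it induces $p$ on $R$, because it does so at $b$. The endomorphism $\mr{pr}_{2*}(\tilde{p} \cup \mr{pr}_1^*(\cdot))$ of the motive $P^{w+1}(X)$ therefore preserves $Q$, and acts on its realization through $p$. Its image on $Q$ is the required motive.
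\endproof
\begin{cor}\label{fibers}
Let $L$ be a motivic local system on $U$.
\begin{enumerate}
\item Every $\MC_K(L)$ is motivic.
\item Suppose $L$ is irreducible of rank at least 2, and let $t \in U(\Qb)$. Then, for every sufficiently large number field $k$, $L$ descends to a lisse sheaf on $U_k$ whose fiber at $t$ is the realization of a motive of a single weight.
\end{enumerate}
\end{cor}
\proof
For (1), apply the proposition over $k= \Qb(y)$ to $L \otimes K(\cdot, y)$. For (2), choose any kernel and write $L= \MC_{K'}(L')$, with $L'= \MC_K(L)$. By (1), $L'$ comes from a motive, which has a single weight because $L'$ is irreducible. For $k$ large, this motive is defined over $k(x)$, and $K'$ descends to a sheaf of finite order over $k$. The resulting descent of $L'$ is lisse on all of $U_k$, since the inertia groups at closed points are geometric. Now form $\MC_{K'}(L')$ over $k$, and apply the proposition to $L' \otimes K'(\cdot, t)$.
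\endproof
Katz's algorithm now gives his theorem in the form we need.
\begin{cor}\label{linear}
An irreducible, quasi-unipotent, linearly rigid local system $L$ is motivic.
\end{cor}
\proof
In rank $n=1$ the monodromy is finite. For $n \geq 2$, let $\alpha_s^{-1}$ be an eigenvalue of $g_s$ with eigenspace of the largest dimension, $n-d_s$. Then $z(g_s) \leq n(n-d_s)$, so $e(\End L)=-2$ forces $\sum d_s<2n$. By Scott's inequality $\prod \alpha_s \neq 1$. The $\alpha_s$ therefore belong to a kernel $K$, and $\MC_K(L)$ is linearly rigid of smaller rank. Conclude by induction and Corollary \ref{fibers}.
\endproof

\section{The main result}
We first treat orthogonal local systems of small rank, then the spin lift of a rigid $\mr{SO}_5$-local system, and finally its fibers.
\begin{prop}\label{small}
Let $N$ be an irreducible, quasi-unipotent, orthogonal local system of rank $n \leq 4$ with $e(\wedge^2 N)=0$. Then $N$ is motivic.
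\end{prop}
\proof
The case $n=1$ is clear. If $n=2$, the hypothesis says that $\det N$ is ramified at exactly two points. The double cover it defines is rational, and there $N$ splits into quasi-unipotent characters; so $N$ has finite monodromy. If $n=3$, then $\wedge^2 N= N \otimes \det N= \Sym^2 H$ for an $\mr{SL}_2$-local system $H$, which is irreducible and linearly rigid, and Corollary \ref{linear} applies.

If $n=4$, lift $N$ through $(\mr{SL}_2 \times \mr{SL}_2) \rtimes \Z/2 \to \mr{O}_4$. This presents $N$ as the tensor induction of a quasi-unipotent $\mr{SL}_2$-local system $H$ along an \'etale double cover $\pi$ of $U$, possibly split, and $\wedge^2 N= \pi_* \ad H$. On each component of the cover, $\ad H$ is thus semi-simple without invariants, so that $H$ is irreducible, and $j_* \ad H$ has no cohomology. If the component has genus $\gamma$, and $H$ has non-scalar monodromy at $m$ of its punctures, we get $3(2-2\gamma)= 2m$. Either $\gamma=0$, and $H$ is linearly rigid; or $\gamma=1$ and $m=0$, and the projective monodromy group of $H$ is abelian and irreducible, hence of order 4. In both cases $H$ is motivic, and so is $N$.
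\endproof

The following is a motivic form of \cite[Theorem 3.1]{br}, in the generality we require.
\begin{thm}\label{spin}
Let $V$ be an irreducible, quasi-unipotent $\mr{SO}_5$-local system on $U$ with $e(\wedge^2 V)=0$. Then any lift $W$ of $V$ to $\mr{Spin}_5= \mr{Sp}_4$ is irreducible and motivic.
\end{thm}
We begin with some preparation. We have $\wedge^2 W= V \oplus 1$ and $\Sym^2 W= \wedge^2 V$. A proper non-zero subsystem $H'$ of an $\mr{SL}_4$-local system $H$ gives a non-zero isotropic subsystem of $\wedge^2 H$, namely $H' \wedge H$ if $H'$ has rank one, and $\wedge^2 H'$ otherwise. As $V \oplus 1$ has no such subsystem, $W$ is irreducible. After making a quadratic twist and deleting points from $S$, we may assume that none of its local monodromies $g_s$ is central.

A non-central $g \in \mr{Sp}_4$ has one of the five types below; to see this, consider an eigenvalue with at least two Jordan blocks, if there is one. In the table, $h$ is a non-scalar element of $\mr{SL}_2$. The numbers $c= 10-(z+o)/2$ and $v= 6-(z-o)/2$ are the ranks of $g-1$ on $\Sym^2 W$ and on $V$, and $d$ is the rank of $\pm g-1$ on $W$.
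\[
\begin{array}{c|l|cc|cc|l}
\text{type} & g & z & o & c & v & d \\ \hline
\ms{R} & \text{one Jordan block for each eigenvalue} & 4 & 0 & 8 & 4 & \leq 4 \text{ for both signs} \\
\ms{A} & h \oplus h & 8 & 0 & 6 & 2 & \leq 4 \text{ for both signs} \\
\ms{B} & \pm(h \oplus 1), \ h \text{ not unipotent} & 6 & 2 & 6 & 4 & 2 \text{ for one sign} \\
\ms{I} & \mr{diag}(1,1,-1,-1) & 8 & 4 & 4 & 4 & 2 \text{ for both signs} \\
\ms{T} & \pm(\text{a transvection}) & 10 & 2 & 4 & 2 & 1 \text{ for one sign}
\end{array}
\]
Let $D$ be the least value of $\sum \rk(\alpha_s g_s-1)$ over all signs $\alpha_s$ with product $-1$. Thus $D-4$ is the least rank of a convolution of $W$ by a kernel of order 2.
\begin{lemma}\label{count}
If $W$ is not linearly rigid and $D \geq 9$, then the list of types of the $g_s$ is $\ms{RRI}$ or $\ms{ABIT}$.
\end{lemma}
\proof
Write $R, A, B, I, T$ for the number of points of each type. Rigidity says that $\sum c=20$, that is, $4R+3(A+B)+2(I+T)=10$. In particular $A+B$ is 0 or 2, and the table gives
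\[
e(V)= 2I+B-A, \qquad D \leq 10+A-B-T.
\]
For the second relation, take the signs indicated in the table. If their product is 1, change the sign at a point of type $\ms{R}$, $\ms{A}$ or $\ms{I}$. Such a point then exists, for otherwise $\sum d \leq 6$, contrary to Scott's inequality.

Now $e(\End W)= e(V)-2$, so our hypotheses give $2I> A-B$ and $T \leq 1+A-B$. Hence either $A=2$, $B=0$ and $I \geq 2$, or else $A=B$, $I \geq 1$ and $T \leq 1$. Apart from $\ms{RRI}$ and $\ms{ABIT}$, the solutions are
\[
\ms{AAII}, \quad \ms{BAII}, \quad \ms{RTII}, \quad \ms{RIII}, \quad \ms{TIIII}, \quad \ms{IIIII}.
\]
All are impossible for the same reason. Discard the first element, which is a word in the others, and replace each involution by its negative on $V$, which is a reflection. We obtain operators $\gamma_i$ that act irreducibly on $V$ and satisfy $\sum \rk(\gamma_i-1) \leq 4$. But the images of the $\gamma_i-1$ span a non-zero invariant subspace.
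\endproof

\begin{proof}[Proof of Theorem \ref{spin}]
By Corollary \ref{linear} we may assume $W$ is not linearly rigid. Choose a kernel $K$ of order 2 for which $N= \MC_K(W)$ has rank $D-4$. By Lemma \ref{rigidity}, $N$ is orthogonal and $e(\wedge^2 N)=0$. If $D \leq 8$, then $N$ is motivic by Proposition \ref{small}, and hence so is $W= \MC_{K'}(N)$. There remain the two cases of Lemma \ref{count}, with $D \geq 9$.

\smallskip
\textit{The case $\ms{RRI}$.} Here we follow \cite[\S 3.1.2]{br}. The $d_s$ are $4,4,2$ or $4,3,2$, and accordingly $N$ has rank 6 or 5. We may take $\beta_s=1$ at the point of type $\ms{I}$. By Theorem \ref{katzfacts}, the monodromy of $N$ there is unipotent, with two blocks of size 2 and the rest of size 1, and $\det(\beta_s g'_s)= (-1)^{d_s}$ for all $s$. Put $\delta= \det N$. In rank 6, $\delta$ is trivial, and we write $N= \wedge^2 H$ for an $\mr{SL}_4$-local system $H$. In rank 5, we write $(N \otimes \delta) \oplus 1= \wedge^2 H$, and note that $\MC_{K'}(\delta)$ has rank $1-1=0$. In both cases
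\[
W= \MC_{K'}(\delta \otimes \wedge^2 H).
\]
The local system $H$ is quasi-unipotent, and it is irreducible because $\wedge^2 H$ has no isotropic subsystem. Its monodromy at the point of type $\ms{I}$ is a transvection up to sign. Therefore $e(\End H) \leq 12+12+6-32=-2$. So $H$ is motivic by Corollary \ref{linear}, and $W$ is motivic.

\smallskip
\textit{The case $\ms{ABIT}$.} We use two convolutions whose composite has an orthogonal kernel of rank 2; this device goes back to \cite[Theorem 5.14]{dr} and to Simpson (see \cite[\S 1]{lennen}). Put the points of types $\ms{I}$ and $\ms{A}$ at $0$ and $\infty$. After a quadratic twist, $\rk(g_s-1)$ is 2 and 1 at the points of types $\ms{B}$ and $\ms{T}$. Then $g_\infty= \mr{diag}(a,a,a^{-1},a^{-1})$ for a root of unity $a \neq \pm 1$, since an eigenvalue $\pm 1$ would give $D \leq 7$.

For local systems $L$ and $J$ on open subsets of $\Gm$, let $L * J$ be the local system with general stalk $H^1(\PP, j_*(L(x) \otimes J(y/x)))$. Let $J_1$ and $J_2$ be the rank one local systems on $\Gm-\{1\}$ with monodromies $(a, a^{-1}, 1)$ and $(a^{-1}, -a, -1)$ at $(0,1,\infty)$. Each $J_i(y/x)$ is a kernel, and the listed triple is both $(\alpha_\infty, \mu, \alpha_0)$ and $(\beta_0, \mu, \beta_\infty)$. Theorem \ref{katzfacts} gives the following.
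\begin{itemize}
\item $W * J_1$ has rank $2+2+2+1-4=3$, with monodromies $\mr{diag}(a,-1,-1)$ at $0$ and $\mr{diag}(1,a,a)$ at $\infty$.
\item $X= (W * J_1) * J_2$ is irreducible of rank $1+1+2+1-3=2$, and its monodromy at the point of type $\ms{B}$ has no fixed vector.
\item $H= J_1 * J_2$ is irreducible of rank 2, with eigenvalues $a^{\pm 1}$ at $0$, and $\pm 1$ at both $1$ and $\infty$. Its monodromy group is thus dihedral, and $H$ is orthogonal.
\end{itemize}
By Poincar\'e duality $W * H$ is orthogonal. Counting at $0$, $\infty$, $y$ and the points of types $\ms{B}$ and $\ms{T}$, we find that its rank is $4+4+4+4+2-16=2$.

We claim that $X \cong W * H$. Extend all local systems to $\Gm$ by direct image, and let $\star$ be the associative product on the Grothendieck group of constructible sheaves on $\Gm$ given by $\mr{R}m_!(\cdot \boxtimes \cdot)$, where $m$ is multiplication. For $J \in \{J_1, J_2, H\}$ and general $y$, the sheaf $j_*(L(x) \otimes J(y/x))$ has no $H^0$ or $H^2$ on $\PP$, because $J(y/x)$ is irreducible and ramified at $y$. Its stalks at $0$ and $\infty$ form local systems on the whole $y$-torus. So $[L] \star [J]= -[L * J]$ modulo skyscrapers and Kummer sheaves. The $\star$-product with a Kummer sheaf is a multiple of that sheaf, and the $\star$-product with a skyscraper is a translation. Associativity for $W$, $J_1$, $J_2$ now shows that, generically, $[X]-[W * H]$ is a combination of rank one local systems and translates of $W$. These are irreducible of ranks 1 and 4, so $X$ is a constituent of $W * H$, and the claim follows.

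Thus $X$ is orthogonal. Its determinant is non-trivial, by irreducibility, and is ramified exactly where the monodromy is a reflection. This happens at an even number of the four points, and not at all of them; so $e(\wedge^2 X)=0$. By Proposition \ref{small}, $X$ is motivic, and we recover $W$ from it by two middle convolutions.
\end{proof}

We can now prove the lifting theorem. An orthogonal local system $V$ of rank 5 is called $\mr{SO}_5$-cohomologically rigid if $H^1(\PP, j_* \wedge^2 V)=0$. As in the proof of \cite[Theorem 3.2]{patrikis}, we do not count a local system with scalar monodromy as rigid.\footnote{Without this convention the rigidity hypothesis would be empty, since every Galois representation is a fiber of a geometrically constant sheaf.} If $\rho$ is a geometric $\mr{SO}_5$-representation, its Hodge-Tate weights at an embedding $\tau$ of the base field into $\Qlb$ have the form $\pm k_1, \pm k_2, 0$, and we set $\varepsilon(\tau)= k_1+k_2 \in \Z/2$.
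\begin{thm}\label{main}
Let $F$ and $E$ be number fields, let $\iota \colon E \into \Qlb$ be an embedding, and let $M$ be an object of $\mc{M}_{F,E}$ whose realization $M_{\iota, \ell}$ is orthogonal of rank 5. Assume that $M_{\iota, \ell} \cong t^*\mc{F}$, where
\begin{itemize}
\item $U= \PP_F-S$ for a finite set $S \subset \PP(F)$, and $t \in U(F)$;
\item $\mc{F}$ is an orthogonal local system of rank 5 on $U$ such that $\mc{F}_{\overline{F}}$ is quasi-unipotent and $\mr{SO}_5$-cohomologically rigid;
\item at least one of $M_{\iota, \ell}$ and $\mc{F}_{\overline{F}}$ is irreducible.
\end{itemize}
Let $F_1/F$ be any finite extension over which $M_{\iota, \ell}$ is special orthogonal, for instance the at most quadratic extension cut out by its determinant, and let $\rho \colon \gal{F_1} \to \mr{SO}_5(\Qlb)$ be the resulting representation. Consider the condition
\begin{equation}\tag{P}
\text{$F_1$ contains a CM field, or $\varepsilon(\tau)$ is independent of $\tau \colon F_1 \into \Qlb$.}
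\end{equation}
If \textup{(P)} holds, then $\rho$ has a geometric lift $\tilde{\rho} \colon \gal{F_1} \to \mr{GSpin}_5(\Qlb)$ such that, for some finite extensions $F'/F_1$ and $E'/E$ and some $\iota' \colon E' \into \Qlb$ extending $\iota$, the representation $r_{spin} \circ \tilde{\rho}|_{\gal{F'}}$ is the $\iota'$-realization of an object of $\mc{M}_{F',E'}$. If \textup{(P)} fails, then $\rho$ has no geometric lift over $F_1$, and the conclusion holds over $F_1(\sqrt{-1})$.
\end{thm}
\proof
Choose $\Qb \into \Qlb$ to extend $\iota$, and identify $\mr{GSpin}_5$ with $\mr{GSp}_4$ by $r_{spin}$. We first find a finite extension $F'/F_1$ and a lift $\rho'$ of $\rho|_{\gal{F'}}$ that is the realization of a motive of a single weight $w$.

Suppose that $\mc{F}_{\overline{F}}$ is irreducible. Replacing $\mc{F}$ by $\mc{F} \otimes \det \mc{F}$, which does not change $\rho$, we may assume $\mc{F}$ is special orthogonal.\footnote{Over $\Qlb$, isomorphic orthogonal representations are isometric, so we may identify $\rho$ with the fiber at $t$.} By Theorem \ref{spin} and Corollary \ref{fibers}, a spin lift $W$ of $\mc{F}_{\overline{F}}$ descends to some $U_{F'}$, with motivic fiber $\rho'$ at $t$. The arithmetic monodromy of this descent normalizes the irreducible geometric monodromy, and so lies in $\mr{GSp}_4$. Its projection to $\mr{SO}_5$ agrees with the monodromy of $\mc{F}$ on the normal subgroup $\pi_1(U_{\overline{F}})$, whose image has trivial centralizer in $\mr{SO}_5$. The two therefore agree on $\pi_1(U_{F'})$, and $\rho'$ lifts $\rho$.

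Suppose instead that $\mc{F}_{\overline{F}}$ is reducible. Then $M_{\iota, \ell}$, and hence $\mc{F}$, is irreducible. Since 5 is prime and $\mc{F}_{\overline{F}}$ is not scalar, Clifford theory shows that $\mc{F}_{\overline{F}}$ is a sum of five distinct characters, permuted transitively by $\pi_1(U)$. As 5 is odd, one of them is self-dual, and so all are. Thus $\pi_1(U)$ permutes five orthogonal non-isotropic lines and has finite image. We may take $\rho'$ to be trivial.

It remains to descend to $F_1$. We recall the classical description of the geometric characters of a number field $k$ (see \cite[Chapters II, III]{serre} and \cite[Chapters 0, I]{schappacher}, together with \cite[Th\'eor\`eme 0.6.2]{andre}). They are motivic, and they are determined up to finite order by their Hodge-Tate weights. Let $k_{cm}= k \cap \Q^{cm}$, where $\Q^{cm}$ is the union of all CM fields. An integer-valued function $q(\tau)$ is the weight function of a geometric character if and only if it depends only on $\tau|_{k_{cm}}$ and $q(\tau)+q(\bar{\tau})$ is constant.

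If a geometric lift has weights $a, b, m-b, m-a$ at $\tau$, then its multiplier has weight $m$, and $\varepsilon(\tau) \equiv (a+b-m)+(a-b) \equiv m$. When $F_1$ contains no CM field, the weight of a geometric character of $\gal{F_1}$ is independent of $\tau$. So (P) is necessary.

Assume (P), and let $m(\tau)$ be the weight function of the multiplier of $\rho'$. Then $m \equiv \varepsilon$, and $m(\tau)+m(\bar{\tau})= 2w$. As a function on $\gal{\Q}$, $\varepsilon$ is invariant under both $\gal{F_1}$ and $\gal{\Q^{cm}}$. It therefore depends only on the restriction of $\tau$ to $(F_1)_{cm}$, and $\varepsilon(\bar{\tau})= \varepsilon(\tau)$. Hence there is a geometric character $\eta$ of $\gal{F_1}$ with weights $q \equiv \varepsilon$: take $q$ constant if $\varepsilon$ is constant, and take $q(\bar{\tau})= -q(\tau)$ if $(F_1)_{cm}$ is CM. There is also a geometric character $\chi$ of $\gal{F'}$ with weights $(q-m)/2$. The lift $\rho' \otimes \chi$ is motivic, and its multiplier is $\eta$ up to finite order.

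Tate's theorem that $H^2(\gal{F_1}, \Q/\Z)=0$ (\cite[Theorem 4]{tate}) gives a continuous lift of $\rho$ with multiplier of finite order. Any $\Qlb$-valued character is a square up to finite order, its image being the product of a finite group and some $\Z_\ell^r$. Twisting, we obtain a lift $\tilde{\rho}$ over $F_1$ whose multiplier is $\eta$ up to finite order. On $\gal{F'}$, the lifts $\tilde{\rho}$ and $\rho' \otimes \chi$ differ by a character whose square has finite order. They therefore agree after we enlarge $F'$. So $\tilde{\rho}$ is motivic over $F'$, and consequently it is geometric over $F_1$.
\endproof
\begin{rmk}
The proof never uses that $t^*\mc{F}$ comes from a motive; that it is geometric follows from the existence of $\rho'$. In particular, we have also proved Theorem \ref{sample}.
\end{rmk}
We finish by showing that (P) is not automatic, so that some such proviso has to be added to the statement of \cite[Theorem 3.2]{patrikis}.
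\begin{eg}\label{hurwitz}
Let $F= \Q(\zeta_{84})^+$, and let $C_t$ be the smooth projective curve
\[
y^{84}= x^{13}(x-1)^{29}(x-t)^{43}, \qquad t \neq 0, 1.
\]
For a faithful character $\chi$ of $\mu_{84}$, the eigenspaces $H_\chi \subset H^1(C_t)$ form a hypergeometric local system of rank 2, dual to $H_{\chi^{-1}}(1)$; see \cite{dm} for its monodromy and Hodge numbers. Let $A_t \subset \Sym^2 H^1(C_t)(1)= \mathfrak{sp}(H^1(C_t))$ be the copy of $\mathfrak{sl}(H_\chi)$ acting on $H_\chi \oplus H_{\chi^{-1}}$. It is cut out by the group action and the cup product, and $\gal{F}$ preserves $\{\chi^{\pm 1}\}$, so the $A_t$ form a family of orthogonal motives of rank 3 over $F$. The complements $M_t$ of the invariant line in $\Sym^2 A_t$ are then the fibers of a special orthogonal local system $\mc{F}$ of rank 5 over $F$.

The projective monodromies of $H_\chi$ at $0$, $1$, $\infty$ have orders $3$, $7$, $2$, the denominators of $56/84$, $72/84$, $42/84$. They generate a perfect group with an element of order 7, which must be Zariski dense in $\mr{PGL}_2$. So $\mc{F}_{\overline{F}}$ is irreducible. Its spin lift is a twist of $\Sym^3 H_\chi$, of type $\ms{BRA}$, and is rigid since $6+8+6=20$. Thus each $M_t$, $t \in F-\{0,1\}$, satisfies the hypotheses of Theorem \ref{main}, with $F_1=F$.

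The Hodge numbers of $H_{\chi^i}$ are $\sigma_i-1$ and $3-\sigma_i$, where, for a suitable choice of $\chi$, $\sigma_i$ is the sum of the fractional parts of $13i/84$, $29i/84$, $43i/84$ and $83i/84$. We have $\sigma_1=2$ and $\sigma_5=3$. Hence $(k_1,k_2)$ is $(2,1)$ at one embedding of the totally real field $F$, and $(0,0)$ at another. Condition (P) fails, and $M_t$ has no geometric lift over $F$.
\end{eg}

\end{document}
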